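\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\rad}{\mathfrak{rad}}
\newcommand{\nWN}{W_{\ge}^N}
\newcommand{\LaON}{\Lambda_{\alpha,N}^{\Omega}}
\newcommand{\LaNNp}{\Lambda_{\alpha,N}^{N+1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Boundary Laguerre and Pickrell processes]{A direct construction of the boundary Laguerre and Pickrell processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

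\begin{abstract}
Bufetov and Kawamoto proved that the Laguerre Ornstein--Uhlenbeck processes determine a unique Feller-Dynkin boundary process, and that this process is a deterministic flow.
We give a short proof that takes place in a fixed finite dimension.
Characteristic functions show that the matrix Ornstein--Uhlenbeck process carries each of Pickrell's ergodic measures to another one, and uniqueness follows from a variance computation with two particles.
We also derive their theorem on the boundary Pickrell process from a pair of linear matrix equations.
\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

\subsection{Boundary processes and intertwining relations}
This note gives a short proof of the main theorem of Bufetov and Kawamoto \cite{BuK}: the Laguerre Ornstein--Uhlenbeck processes have a boundary process, and it is an explicit deterministic flow.

The background is the method of intertwiners of Borodin and Olshanski \cite{BoO12}.
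When Markov semigroups on a sequence of spaces are intertwined by kernels linking consecutive spaces, the method produces a semigroup on the boundary of the sequence.
Assiotis \cite{Ass20} carried it over to Hermitian random matrices.
He found, by an approximation as $N\to\infty$, that the boundary process of Dyson's Brownian motion is deterministic.

Bufetov and Kawamoto treat rectangular matrices.
Throughout, $\alpha\in\{0\}\cup\N$.
Their spaces are the chambers $\nWN=\{\xx\in\R^N\,;\,0\le x_1\le\dots\le x_N\}$.
Their links $\LaNNp$, introduced in \cite{BuK25}, describe how squared singular values change when a row and a column are deleted.
The boundary is
\begin{align*}
\Omega=\Big\{\omega=(\boldsymbol a,\gamma)\,;\ a_1\ge a_2\ge\dots\ge0,\ \ \overline\gamma(\omega):=\gamma-\sum_i a_i\ge0\Big\}\subset\R^\N\times\R
\end{align*}
with the product topology, in which the sets $\{\gamma\le R\}$ are compact.
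Each $\omega\in\Omega$ labels the law $P_\omega$ of an infinite random matrix, and $\LaON(\omega,\cdot)$ is the law of the squared singular values of its $(N+\alpha)\times N$ corner.
The details are in Section~\ref{s:14}.

We write $C_\infty(E)$ for the continuous functions on $E$ that vanish at infinity.
A semigroup of Markov kernels on $E$ is \emph{Feller-Dynkin} if it preserves $C_\infty(E)$ and is strongly continuous on it.

\subsection{The boundary Laguerre Ornstein--Uhlenbeck process}
Let $\beta^1,\dots,\beta^N$ be independent standard Brownian motions, and consider the system
\begin{align}\label{e:lag}
dx_j=\sqrt{2x_j}\,d\beta^j+\Big(-x_j+N+\alpha+\sum_{k\ne j}\frac{x_j+x_k}{x_j-x_k}\Big)dt,\qquad 1\le j\le N.
\end{align}
By \cite[Theorem 2.2]{GrM14}, it is \emph{well posed} in the following sense.
From every starting point in $\nWN$ it has a pathwise unique strong solution in $\nWN$, defined for all times, whose coordinates are distinct at all positive times.
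Denote its semigroup by $\{T^N_{\alpha,t}\}_{t\ge0}$.

\begin{theorem}[{\cite[Theorem 1.3]{BuK}}]\label{t:1}
Define $T_t^\Omega g=g\circ\phi_t$, where
\begin{align}\label{e:flow}
\phi_t(\boldsymbol a,\gamma)=\big(e^{-t}\boldsymbol a,\ 1+(\gamma-1)e^{-t}\big).
\end{align}
Then $\{T_t^\Omega\}_{t\ge0}$ is the unique Feller-Dynkin semigroup on $\Omega$ that satisfies
\begin{align}\label{e:int}
T_t^\Omega\LaON f=\LaON T^N_{\alpha,t}f
\end{align}
for all $\alpha\in\{0\}\cup\N$, $N\in\N$, $f\in C_\infty(\nWN)$ and $t\ge0$.
\end{theorem}

We shall see that \eqref{e:int} for a single $\alpha$ and a single $N\ge2$ already determines $T_t^\Omega$ among all Markov kernels.

The only earlier proof known to us is that of \cite{BuK}, which constructs the semigroup abstractly and computes it afterwards.
The construction uses two intertwining relations from \cite{BuK25}, the classification of ergodic measures, the identification of $\Omega$ as a Feller boundary, and the existence theorem of \cite{BoO12}.
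The computation lets $N\to\infty$.
It uses an approximation theorem for coherent measures, Weyl's inequality, and the asymptotics of the operator norm of a matrix Brownian motion.

None of these is needed here.
We keep one ingredient of \cite[Section 5]{BuK}, the classical realisation of the Laguerre process by singular values \cite{Bru91,KoO01,Dem07}, and we include its proof.
We start the matrix process from a corner of $P_\omega$ and observe that its law at time $t$ is exactly the corresponding corner of $P_{\phi_t\omega}$.
This gives existence, the formula \eqref{e:flow} and independence of $\alpha$ in one step.

Both underlying ideas are old.
That adding an independent Gaussian matrix changes only the Gaussian parameter of an ergodic measure is familiar from Olshanski and Vershik \cite[Section 2]{OlV96}.
The uniqueness proof adapts the usual second-moment argument for the extremality of product measures in de Finetti's theorem.

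\subsection{The boundary Pickrell process}
For $\fs\in\R$, the Pickrell diffusion is the solution of
\begin{align}\label{e:pic}
dx_j=\sqrt{2x_j(1+x_j)}\,d\beta^j+\Big(-\fs x_j+N+\alpha+\sum_{k\ne j}\frac{x_j+x_k+2x_jx_k}{x_j-x_k}\Big)dt.
\end{align}
This system is well posed in the same sense, again by \cite[Theorem 2.2]{GrM14}.
The hypotheses are checked in \cite[Section 4.1]{BuK} in order to define the semigroup, which we denote by $\{T^N_{\fs,\alpha,t}\}_{t\ge0}$.
For $\fs>-1$, let $m_\fs$ be the measure on $\Omega$ that decomposes the Pickrell measure; see Section~\ref{s:15}.

\begin{theorem}[{\cite[Theorem 1.5]{BuK}}]\label{t:2}
For each $\fs\in\R$, exactly one Feller-Dynkin semigroup $\{T^\Omega_{\fs,t}\}_{t\ge0}$ on $\Omega$ satisfies
\begin{align}\label{e:int2}
T^\Omega_{\fs,t}\LaON f=\LaON T^N_{\fs,\alpha,t}f
\end{align}
for all $\alpha\in\{0\}\cup\N$, $N\in\N$, $f\in C_\infty(\nWN)$ and $t\ge0$.
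When $\fs>-1$, its unique invariant probability measure is $m_\fs$.
\end{theorem}

We realise \eqref{e:pic} by two linear matrix equations.
Columns can be deleted in one of them and rows in the other.
This replaces the determinantal identities, the $h$-transforms and the heat kernel estimates of \cite[Section 4 and Appendix A]{BuK}.

The equations are rectangular relatives of those behind the matrix Dufresne and Bougerol identities \cite{RiV16,Ass18}.
Assiotis and Mirsajjadi \cite{AsM} earlier used matrix stochastic calculus to prove an intertwining relation for a Hermitian model.
Our formula \eqref{e:dual} is a duality of the kind that Assiotis and Li \cite{AsL} obtained, with the same test functions, for related boundary processes.
Checking the Feller property on a dense set of functions that come from finite levels follows \cite{BoO12}.

\subsection{The ergodic measures and the boundary kernels}\label{s:14}
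Let $M\ge N$.
The radial part of $X\in\C^{M\times N}$ is the vector $\rad X=(\lambda_1(X),\dots,\lambda_N(X))\in\nWN$ of eigenvalues of $X^*X$.
We call a law on $\C^{M\times N}$ \emph{bi-invariant} if it is preserved by $X\mapsto UXU'$ for all $U\in\U(M)$ and $U'\in\U(N)$.
By the singular value decomposition, the average of a function over these maps depends only on $\rad X$.
Hence
\begin{align}\label{e:rad}
\text{a bi-invariant law is determined by the law of its radial part.}
\end{align}
For a law $P$ on $\C^{\N\times\N}$, let $P^{M,N}$ be the law of the upper left $M\times N$ corner.
We call $P$ bi-invariant if all the $P^{M,N}$ are.

For $\omega\in\Omega$ and $r\in\R$, put
\begin{align}\label{e:F}
F_\omega(r)=e^{-\overline\gamma(\omega)r^2/4}\prod_{i}\frac1{1+a_ir^2/4}.
\end{align}
Pickrell's measure $P_\omega$ \cite{Pic91} is the bi-invariant law such that, for every $A\in\C^{M\times N}$ with singular values $r_1,\dots,r_N$,
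\begin{align}\label{e:Phi}
\Phi_A(\omega):=\int e^{\mathrm i\re\Tr(AX^*)}P_\omega^{M,N}(dX)=\prod_{j=1}^NF_\omega(r_j).
\end{align}
Its existence is elementary.
Let $G,G',G''$ be independent infinite matrices of independent standard complex Gaussian variables, so that $\E|G_{11}|^2=1$.
The matrix $\sqrt{\overline\gamma}\,G+G'\diag(\sqrt{a_1},\sqrt{a_2},\dots)G''$, whose entries converge in $L^2$, has a bi-invariant law.
Its diagonal entries are independent, and their real parts have characteristic function $F_\omega$.
Since \eqref{e:Phi} is Borel in $\omega$, the formula
\begin{align}\label{e:Lambda}
\LaON(\omega,\cdot)=\rad_*P_\omega^{N+\alpha,N}
\end{align}
defines a Markov kernel from $\Omega$ to $\nWN$.

The function $F_\omega$ determines $\omega$.
Indeed, $1/F_\omega(r)$ is an entire function of $u=r^2/4$.
Its zeros, with multiplicity, are the points $-1/a_i$ with $a_i>0$, and its derivative at $u=0$ is $\gamma$.

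\begin{remark}
In our normalisation $\gamma=\int|X_{11}|^2\,dP_\omega$.
This is the normalisation required by the formula \eqref{e:flow} and by the scaling $N^{-2}\sum_jx_j$ of \cite[Section 5]{BuK}.
The formula for $F_\omega$ printed in \cite[Section 1.4]{BuK} has $4$ in place of $1/4$.
Read literally, it attaches to $\omega$ our measure $P_{16\omega}$.
Everything below holds after that relabelling, with the fixed point $\gamma=1$ of \eqref{e:flow} moved to $\gamma=1/16$.
\end{remark}

\subsection{Ergodic decomposition and the Pickrell measures}\label{s:15}
This subsection is needed only for Theorem~\ref{t:2}.
For a probability measure $m$ on $\Omega$, write $P_m=\int P_\omega\,m(d\omega)$.
As in \cite{BuK}, we use Pickrell's classification together with the ergodic decomposition.

\begin{proposition}[{\cite{Pic91,Rab08,Buf14}}]\label{p:pic}
Every bi-invariant law on $\C^{\N\times\N}$ equals $P_m$ for a unique Borel probability measure $m$ on $\Omega$.
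\end{proposition}

For $\fs>-1$, the Pickrell measure $P_{\mathrm{Pic},\fs}$ is the bi-invariant law whose $M\times N$ corner has density proportional to $\det(I+X^*X)^{-M-N-\fs}$; see \cite{Buf15}.
The measure $m_\fs$ is defined by $P_{\mathrm{Pic},\fs}=P_{m_\fs}$.

\subsection{Organisation of this paper}
Section~\ref{s:2} contains the whole proof of Theorem~\ref{t:1}.
Theorem~\ref{t:2} is proved in Section~\ref{s:3}.

\section{Construction of the boundary Laguerre process}\label{s:2}
From now on $M=N+\alpha$.
A complex Brownian matrix is one whose entries are independent complex Brownian motions with $\E|B_{ij}(t)|^2=t$.

\subsection{The matrix Ornstein--Uhlenbeck process}
Let $B$ be an $M\times N$ complex Brownian matrix, and let
\begin{align}\label{e:OU}
dX_t=dB_t-\tfrac12X_t\,dt.
\end{align}
The next lemma is classical \cite{Bru91,KoO01,Dem07}.
We prove it in order to fix the constants and to cover all starting points.

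\begin{lemma}\label{l:rad}
If $\rad X_0=\xx\in\nWN$, then $\rad X_t$ has law $T^N_{\alpha,t}(\xx,\cdot)$.
\end{lemma}

\begin{proof}
Let $D=D(\xx)$ be the $M\times N$ diagonal matrix with entries $\sqrt{x_1},\dots,\sqrt{x_N}$, and suppose first that the $x_j$ are distinct.
Then the $\lambda_j$ are smooth near $D$, and second-order perturbation theory for $(D+H)^*(D+H)$ gives
\begin{align*}
\lambda_j(D+H)={}&x_j+2\sqrt{x_j}\re H_{jj}+\sum_{i=1}^M|H_{ij}|^2\\
&+\sum_{k\ne j}\frac{|\sqrt{x_k}H_{kj}+\sqrt{x_j}\,\overline{H_{jk}}|^2}{x_j-x_k}+O(\|H\|^3).
\end{align*}
Consider a matrix diffusion whose drift at $D$ is $cD$ with $c\in\R$, and whose only non-zero covariations at $D$ are $d\langle X_{ij},\overline{X_{ij}}\rangle=v_{ij}\,dt$.
By It\^o's formula, at $D$ we have $d\langle\lambda_j,\lambda_k\rangle=2\delta_{jk}x_jv_{jj}\,dt$, and the drift of $\lambda_j$ is
\begin{align}\label{e:drift}
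2cx_j+\sum_{i=1}^Mv_{ij}+\sum_{k\ne j}\frac{x_kv_{kj}+x_jv_{jk}}{x_j-x_k}.
\end{align}
For \eqref{e:OU} we have $c=-1/2$ and $v_{ij}=1$, and we obtain the coefficients of \eqref{e:lag}.
The generator of \eqref{e:OU} commutes with the maps $X\mapsto UXU'$, so the same holds at every matrix with radial part $\xx$.
Thus $\rad X_t$ solves \eqref{e:lag}, for suitable $\beta^j$, until its first collision.
By pathwise uniqueness it agrees up to that time with the strong solution.
The latter never collides, so they agree for all times.

For general $\xx$, fix $f\in C_\infty(\nWN)$ and put $w(t,\xx)=\E f(\rad X_t)$.
By unitary invariance we may take $X_0=D(\xx)$.
Since $X_t$ is affine in $X_0$ with coefficients continuous in $t$, the bounded function $w$ is jointly continuous.
The solution $\xx_\varepsilon$ of \eqref{e:lag} started at $\xx$ has distinct coordinates at each time $\varepsilon\in(0,t)$.
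The Markov property and the first case therefore give $T^N_{\alpha,t}f(\xx)=\E\,w(t-\varepsilon,\xx_\varepsilon)$, which tends to $w(t,\xx)$ as $\varepsilon\to0$.
\end{proof}

\subsection{Evolution of the ergodic measures}
Note that $\overline\gamma(\phi_t\omega)=e^{-t}\overline\gamma(\omega)+1-e^{-t}$.
Hence $\phi_t$ maps $\Omega$ into itself, and \eqref{e:F} gives
\begin{align}\label{e:key}
F_{\phi_t\omega}(r)=F_\omega(e^{-t/2}r)\,e^{-(1-e^{-t})r^2/4}.
\end{align}

\begin{lemma}\label{l:key}
If $X_0$ has law $P_\omega^{M,N}$ and is independent of $B$, then the solution $X_t$ of \eqref{e:OU} has law $P_{\phi_t\omega}^{M,N}$.
\end{lemma}

\begin{proof}
We have $X_t=e^{-t/2}X_0+\sqrt{1-e^{-t}}\,G$, where $G$ is a standard complex Gaussian matrix independent of $X_0$.
At a matrix with singular values $r_j$, the characteristic function of $G$ is $\prod_je^{-r_j^2/4}$.
By \eqref{e:Phi} and \eqref{e:key}, that of $X_t$ is therefore $\prod_jF_{\phi_t\omega}(r_j)$.
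\end{proof}

\begin{lemma}\label{l:var}
Let $N\ge2$ and $\omega_0\in\Omega$.
If a probability measure $m$ on $\Omega$ satisfies $m\LaON=\LaON(\omega_0,\cdot)$, then $m=\delta_{\omega_0}$.
\end{lemma}

\begin{proof}
By \eqref{e:rad}, $\int P_\omega^{M,N}m(d\omega)=P_{\omega_0}^{M,N}$.
Evaluating characteristic functions at matrices with singular values $(r,0,\dots,0)$ and $(r,r,0,\dots,0)$, we get
\begin{align*}
\int F_\omega(r)\,m(d\omega)=F_{\omega_0}(r),\qquad\int F_\omega(r)^2\,m(d\omega)=F_{\omega_0}(r)^2.
\end{align*}
So $F_\omega(r)$ has variance zero under $m$.
For $m$-almost every $\omega$, the continuous functions $F_\omega$ and $F_{\omega_0}$ thus agree at all rational $r$, and hence $\omega=\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
The maps $\phi_t$ form a jointly continuous semiflow, and $\gamma(\phi_t\omega)\ge e^{-t}\gamma(\omega)$.
Hence $g\circ\phi_t\in C_\infty(\Omega)$ for every $g\in C_\infty(\Omega)$.
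For $t\le1$ these functions are uniformly small outside a large compact set $\{\gamma\le R\}$, and on that set they converge uniformly to $g$ as $t\to0$.
So $\{T_t^\Omega\}_{t\ge0}$ is Feller-Dynkin.

Taking radial parts in Lemma~\ref{l:key} and applying Lemma~\ref{l:rad}, we obtain
\begin{align*}
(\LaON T^N_{\alpha,t})(\omega,\cdot)=\LaON(\phi_t\omega,\cdot),
\end{align*}
which is \eqref{e:int}.

Finally, suppose that \eqref{e:int} holds with a Markov kernel $K$ in place of $T_t^\Omega$, for some $\alpha$, some $N\ge2$ and all $f$.
Then $K(\omega,\cdot)\LaON=\LaON(\phi_t\omega,\cdot)$, and Lemma~\ref{l:var} gives $K(\omega,\cdot)=\delta_{\phi_t\omega}$ for every $\omega$.
\end{proof}

\begin{remark}
If the term $-x_j$ is removed from \eqref{e:lag}, the same proof with $X_t=X_0+B_t$ gives the flow $(\boldsymbol a,\gamma)\mapsto(\boldsymbol a,\gamma+t)$ of \cite[Theorem 5.3]{BuK}.
\end{remark}

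\section{Construction of the boundary Pickrell process}\label{s:3}

\subsection{Two linear matrix equations}
Let $B$, $V$ and $V'$ be independent complex Brownian matrices of sizes $M\times N$, $M\times M$ and $N\times N$.
Initial values are always taken independent of them.
Consider the It\^o equations
\begin{align}
dX_t&=dB_t+dV_t\,X_t-\tfrac12(M+\fs)X_t\,dt,\label{e:L}\\
dX_t&=dB_t+X_t\,dV'_t-\tfrac12(N+\fs)X_t\,dt.\label{e:R}
\end{align}
Both generators commute with the maps $X\mapsto UXU'$, and both solutions are affine in $X_0$.
For \eqref{e:L} we have explicitly
\begin{align}\label{e:sol}
X_t=\Gamma_tX_0+Y_t,\qquad Y_t=\Gamma_t\int_0^t\Gamma_u^{-1}\,dB_u,
\end{align}
where $d\Gamma_t=dV_t\,\Gamma_t-\frac12(M+\fs)\Gamma_t\,dt$ and $\Gamma_0=I$.
The matrix $\Gamma_t$ is invertible, because $\det\Gamma_t=\exp(\Tr V_t-\frac12M(M+\fs)t)$ by It\^o's formula.

\begin{lemma}\label{l:rad2}
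Let $X$ solve \eqref{e:L} or \eqref{e:R}.
If $\rad X_0=\xx$, then $\rad X_t$ has law $T^N_{\fs,\alpha,t}(\xx,\cdot)$.
\end{lemma}

\begin{proof}
In the notation of \eqref{e:drift}, equation \eqref{e:L} has $v_{ij}=1+x_j$ and $2c=-M-\fs$.
This gives the coefficients of \eqref{e:pic} at once.
Equation \eqref{e:R} has $2c=-N-\fs$ and $v_{ij}=1+x_i$, where $x_i=0$ for $i>N$.
The covariations of the $\lambda_j$ are the same as before.
Since
\begin{align*}
x_k(1+x_k)+x_j(1+x_j)=x_j+x_k+2x_jx_k+(x_j-x_k)^2,
\end{align*}
the drift \eqref{e:drift} is the interaction term of \eqref{e:pic} plus
\begin{align*}
-(N+\fs)x_j+M+\sum_kx_k+\sum_k(x_j-x_k)=-\fs x_j+M,
\end{align*}
as required.
The rest of the proof of Lemma~\ref{l:rad} uses only unitary invariance, affine dependence on $X_0$ and well-posedness, so it applies unchanged.
\end{proof}

Let $\mu$ be a bi-invariant law on $\C^{M\times N}$.
Started from $\mu$, the two equations have bi-invariant laws at time $t$ with the same radial part.
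By \eqref{e:rad} these laws coincide, and we denote them by $\mu Q_t$.

\begin{lemma}\label{l:corner}
For every bi-invariant law $P$ on $\C^{\N\times\N}$, there is a bi-invariant law $PQ_t$ such that $(PQ_t)^{M,N}=P^{M,N}Q_t$ for all $M\ge N$.
\end{lemma}

\begin{proof}
Deleting the last column of a solution of \eqref{e:L} leaves a solution of \eqref{e:L} of size $M\times(N-1)$.
When $M>N$, deleting the last row of a solution of \eqref{e:R} leaves a solution of \eqref{e:R} of size $(M-1)\times N$.
So the laws $P^{M,N}Q_t$ are consistent, and Kolmogorov's extension theorem applies.
\end{proof}

\begin{lemma}\label{l:inv}
For $\fs>-1$, the law $P^{M,N}_{\mathrm{Pic},\fs}$ is the unique invariant probability measure of \eqref{e:L}.
\end{lemma}

\begin{proof}
Put $S=I+X^*X$, $\rho=(\det S)^{-M-N-\fs}$ and $\partial_{ij}=\partial/\partial X_{ij}$.
On real functions, the generator of \eqref{e:L} is
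\begin{align*}
\mathcal Lf=\sum_{i,j,l}S_{lj}\,\partial_{ij}\overline\partial_{il}f-(M+\fs)\re\sum_{i,l}\overline{X_{il}}\,\overline\partial_{il}f.
\end{align*}
We have $\sum_j\partial_{ij}S_{lj}=N\overline{X_{il}}$ and $\sum_jS_{lj}\,\partial_{ij}\log\det S=\overline{X_{il}}$.
It follows that
\begin{align*}
\rho\,\mathcal Lf=\re\sum_{i,j,l}\partial_{ij}\big(\rho\,S_{lj}\,\overline\partial_{il}f\big),
\end{align*}
so $\int\mathcal Lf\,dP^{M,N}_{\mathrm{Pic},\fs}=0$ for all smooth compactly supported $f$.
For an equation with Lipschitz coefficients, a probability measure with this property is invariant, by Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EtK86}.

Conditionally on $V$, the matrix $Y_t$ in \eqref{e:sol} is a non-degenerate Gaussian matrix for $t>0$.
Hence all transition probabilities are equivalent to Lebesgue measure.
A stochastically continuous semigroup with mutually equivalent transition probabilities has at most one invariant probability measure, by Doob's theorem \cite[Theorem 4.2.1]{DPZ96}.
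\end{proof}

\subsection{The boundary Feller-Dynkin semigroup}

\begin{lemma}\label{l:dense}
The functions $\Phi_A$, where $A$ runs over non-zero square matrices of all sizes, span a dense subspace of $C_\infty(\Omega)$.
\end{lemma}

\begin{proof}
Let $u=r^2/4>0$.
We have $-\log F_\omega(r)=u\gamma-\sum_i\big(ua_i-\log(1+ua_i)\big)$.
Since $a_i\le\gamma/i$, the $i$th term of the series lies between $0$ and $u^2\gamma^2/(2i^2)$.
So $F_\omega(r)$ is continuous in $\omega$.
Moreover $0<F_\omega(r)\le(1+u\gamma)^{-1}$, whence $\Phi_A\in C_\infty(\Omega)$ for $A\ne0$.
These functions vanish nowhere, separate points, and satisfy $\Phi_A\Phi_{A'}=\Phi_{A\oplus A'}$.
The Stone--Weierstrass theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
By Lemma~\ref{l:corner} and Proposition~\ref{p:pic}, there is a unique probability measure $T_t(\omega,\cdot)$ on $\Omega$ with $P_{T_t(\omega,\cdot)}=P_\omega Q_t$.
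We show that $T^\Omega_{\fs,t}:=T_t$ has the stated properties.

Taking characteristic functions in \eqref{e:sol}, we obtain, for a square matrix $A\ne0$,
\begin{align}\label{e:dual}
T_t\Phi_A(\omega)=\E\big[\Phi_{\Gamma_t^*A}(\omega)\,e^{\mathrm i\re\Tr(AY_t^*)}\big].
\end{align}
Here $\Gamma_t^*A\ne0$.
By dominated convergence, $T_t\Phi_A\in C_\infty(\Omega)$, and $T_t\Phi_A\to\Phi_A$ pointwise as $t\to0$.
Since $T_t$ contracts the supremum norm, Lemma~\ref{l:dense} extends both statements to all of $C_\infty(\Omega)$.
In particular, $T_t$ is a Markov kernel.

On each corner, $Q_t$ is the action of the transition semigroup of \eqref{e:L}.
Therefore $Q_tQ_u=Q_{t+u}$ and
\begin{align}\label{e:mix}
P_{mT_t}=P_mQ_t
\end{align}
for every probability measure $m$ on $\Omega$.
As $m\mapsto P_m$ is injective, $\{T_t\}_{t\ge0}$ is a semigroup.
For a Markov semigroup that preserves $C_\infty(\Omega)$, pointwise continuity at $t=0$ implies strong continuity \cite[III, Lemma 6.7]{RoW00}.
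So the semigroup is Feller-Dynkin.

By \eqref{e:Lambda} and Lemma~\ref{l:rad2}, relation \eqref{e:int2} for a kernel $K$ says that the $(N+\alpha)\times N$ corners of $P_{K(\omega,\cdot)}$ and of $P_\omega Q_t$ have the same radial law.
By \eqref{e:rad}, this holds for all $\alpha$ and $N$ if and only if $P_{K(\omega,\cdot)}=P_\omega Q_t$, that is, if and only if $K=T_t$.
This proves both \eqref{e:int2} and uniqueness.

Finally, \eqref{e:mix} shows that $m$ is invariant if and only if every corner of $P_m$ is invariant for \eqref{e:L}.
For $\fs>-1$, by Lemma~\ref{l:inv}, this means that $P_m=P_{\mathrm{Pic},\fs}$, that is, $m=m_\fs$.
\end{proof}

\begin{remark}
Theorems~\ref{t:1} and~\ref{t:2} concern integer $\alpha$, as they do in \cite{BuK}.
The intertwining relations between levels $N+1$ and $N$ are proved in \cite{BuK25} and \cite[Theorem 1.4]{BuK} for all real $\alpha>-1$.
We have not used them, and our matrix arguments do not reprove them for non-integer $\alpha$.
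\end{remark}

\end{document}
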